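\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\un{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Stochastic approximation of quasi-stationary distributions\\ without regularity or spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an absorbed Markov process which is restarted, at each absorption, from a point drawn according to its own occupation measure. Assuming only that its local and global decay rates agree, we prove that the occupation measure is almost surely asymptotically quasi-stationary, with the largest possible absorption rate. This gives convergence for elliptic diffusions with measurable coefficients in arbitrary bounded domains. It also gives selection of the minimal quasi-stationary distribution for every diffusion on the half-line that has one, such as Brownian motion with negative drift. We then prove convergence for all irreducible $\lambda$-positive processes having a quasi-stationary distribution of rate $\lambda$. An example shows that it can fail for a $\lambda$-null process, even when the Yaglom limit exists from every point.
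\end{abstract}

\noindent\textit{Keywords:} reinforced processes, quasi-stationary distributions, selection principle, branching processes.

\medskip\noindent\textit{2020 Mathematics Subject Classification.} 60F15, 60J25, 60J60, 60J85.

\section{Introduction}

Let $X$ be a time homogeneous Markov process with right-continuous paths in a Polish space $E$, sent to a cemetery point $\partial$ at a time $\tau$. We write $\PP_x$ for its law from $x$ and suppose that $0<\tau<\infty$ $\PP_x$-a.s.\ for all $x\in E$. A probability measure $\alpha$ on $E$ is a \emph{quasi-stationary distribution} (QSD) with \emph{rate} $\lambda$ if $\PP_\alpha(X_u\in\cdot\,,u<\tau)=e^{-\lambda u}\alpha$ for all $u\geq0$.

Fix a probability measure $\mu$ on $E$. We build a process $Y$ by concatenating paths $X^{(1)},X^{(2)},\ldots$ of $X$, and denote by $\theta_n$ the sum of the first $n$ lifetimes and by
\[
\mu_t=\frac1t\int_0^t\delta_{Y_u}\,du
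\]
the occupation measure of $Y$. The paths are drawn as follows:
\begin{itemize}
\item $X^{(1)}$ has law $\PP_\mu$;
\item given the first $n$ paths, $X^{(n+1)}$ has law $\PP_{\mu_{\theta_n}}$.
\end{itemize}

The question is whether $\mu_t$ converges to a QSD, and to which one. For finite irreducible chains, convergence goes back to Aldous, Flannery and Palacios~\cite{AFP}; see also~\cite{BC,BGZ}. Compact spaces were treated by Bena\"im, Cloez and Panloup~\cite{BCP} and by Wang, Roberts and Steinsaltz~\cite{WRS}. Mailler and Villemonais~\cite{MV} covered non-compact spaces under a Lyapunov condition. Bena\"im, Champagnat and Villemonais~\cite[Theorem~2.1]{BCV} proved convergence for uniformly elliptic diffusions with regular coefficients, killed at the boundary of a bounded $C^2$ domain. Panloup and Reygner~\cite{PR} extended their result to Euler schemes, in the same class of domains. Recently, Bena\"im, Berah and Germain~\cite{BBG} determined which QSD is selected by a finite reducible chain.

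These works rely on the attractivity of the limit for a deterministic dynamics, which comes from compactness or from a Lyapunov function. To our knowledge, no result covers irregular domains, or processes like Brownian motion with drift $-1$ on $(0,\infty)$, which has a continuum of QSDs and no spectral gap. For this last process, selection of the minimal QSD is known for the Fleming--Viot system~\cite{Tough} and for branching Brownian motion~\cite{LS}.

Our aim is to remove these assumptions, and to find out how far convergence extends. As in~\cite{AFP}, we use the embedding of urns into branching processes due to Athreya and Karlin~\cite{AK}. Laws of large numbers for general branching processes, such as~\cite{BBC,JS}, require moment conditions and convergence of the mean semigroup. Our main new tool replaces both. It is the inequality $(e^{tA}\un)^2\leq e^{4tA}\un$, valid for the Green operator $A$ of any Markov process. It shows that the branching process follows its conditional mean over the last quarter of its history, which is long enough for the mean dynamics to produce an approximate eigenmeasure.

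The results are stated in Section~\ref{sec:main}. Section~\ref{sec:green} contains the properties of $A$ and of the branching process. The general theorem is proved in Section~\ref{sec:proof1} and its corollaries in Section~\ref{sec:cor}. Section~\ref{sec:pos} treats the $\lambda$-positive case and Section~\ref{sec:cex} the counterexample.

\section{Main results}\label{sec:main}

We set $P_uf(x)=\EE_x[f(X_u);u<\tau]$ and $A=\int_0^\infty P_u\,du$. Given $\lambda_0\in(0,\infty)$, consider the following conditions.
\begin{itemize}
\item[(A1)] For $\mu$-almost every $x$ and all $\lambda<\lambda_0$, $\EE_x[e^{\lambda\tau}]<\infty$.
\item[(A2)] For all $\lambda>\lambda_0$, there is a bounded measurable $g\geq0$ such that $Ag>0$ on $E$ and $P_ug\geq e^{-\lambda u}g$ for all $u\geq0$.
\end{itemize}
We call $X$ \emph{irreducible} if there are a measurable function $s:E\to(0,1]$ and a probability measure $\nu$ such that
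\begin{equation}\label{eq:irr}
U(x,\cdot):=\int_0^\infty e^{-u}P_u(x,\cdot)\,du\geq s(x)\,\nu,\qquad\forall x\in E.
\end{equation}
This is the minorization form of the usual $\varphi$-irreducibility~\cite{Num}. The \emph{decay parameter} is then the supremum of the $\lambda$ such that $\int_0^\infty e^{\lambda u}\nu P_us\,du<\infty$.

\begin{rem}
For an irreducible process, (A2) always holds when $\lambda_0$ is the decay parameter (Proposition~\ref{prop:irr}). Condition (A1) then says that the survival probability decays at the same exponential rate. It holds if there is a QSD $\alpha$ with rate $\lambda_0$ and $\mu\ll\alpha$. Integrating the inequality in (A2) shows that no QSD has a rate larger than $\lambda_0$. The QSDs with rate $\lambda_0$ are called \emph{minimal}, since they minimize the mean absorption time.
\end{rem}

\begin{thm}\label{thm:general}
Assume (A1) and (A2). Then $\theta_n/n\to1/\lambda_0$ almost surely. For all bounded measurable $f$ and all $u\geq0$, almost surely,
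\[
\mu_t(Af)-\frac{\mu_tf}{\lambda_0}\xrightarrow[t\to\infty]{}0
\qquad\text{and}\qquad
\mu_t(P_uf)-e^{-\lambda_0u}\mu_tf\xrightarrow[t\to\infty]{}0 .
\]
\end{thm}

In the next three corollaries, $\mu$ is arbitrary. The first one contains~\cite[Theorem~2.1]{BCV}.

\begin{cor}\label{cor:domain}
Let $D\subset\RR^d$ be any bounded connected open set. Let $X$ be a strong Markov solution of $dX_t=\sigma(X_t)dB_t+b(X_t)dt$, absorbed on leaving $D$, where $b$ and $\sigma$ are bounded and measurable and $\sigma\sigma^*$ is uniformly elliptic. Then $X$ has a unique QSD $\alpha$. If $\lambda_0$ is its rate, then $\theta_n/n\to1/\lambda_0$ a.s., and $\mu_tf\to\alpha f$ a.s.\ for all bounded measurable $f$.
\end{cor}

\begin{cor}\label{cor:line}
Let $X$ be a regular diffusion on $(0,\infty)$ and let $\tau$ be its hitting time of $0$, assumed a.s.\ finite. If $X$ has at least one QSD, then it has a unique QSD $\alpha$ with maximal rate $\lambda_0$. Moreover $\theta_n/n\to1/\lambda_0$ a.s., and $\mu_tf\to\alpha f$ a.s.\ for all bounded measurable $f$.
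\end{cor}

For instance, if $X_t=X_0+B_t-t$, then $\mu_t\to xe^{-x}dx$ and $\theta_n/n\to2$, however heavy the tail of $\mu$. The next statement covers the setting of Ferrari, Kesten, Mart\'inez and Picco~\cite{FKMP}.

\begin{cor}\label{cor:chain}
Let $X$ be an irreducible non-explosive chain on a countable set. Assume that $\EE_x\tau\to\infty$ as $x\to\infty$ and that $\tau$ has an exponential moment. Let $\lambda_0=-\lim u^{-1}\log P_u(x,x)$. Then, almost surely, $\theta_n/n\to1/\lambda_0$, the family $(\mu_t)$ is tight as $t\to\infty$, and all its limit points are QSDs with rate $\lambda_0$. In particular, $\mu_t$ converges if there is only one such QSD.
\end{cor}

It is natural to hope that $\mu_t$ converges to the Yaglom limit whenever the latter exists. The next two theorems show that this is true for $\lambda_0$-positive processes, with no further assumption, and false in general.

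\begin{thm}\label{thm:positive}
Let $X$ be irreducible and let $\alpha$ be a QSD with rate $\lambda_0$. Assume that there is a measurable $\eta:E\to(0,\infty)$ with $P_u\eta=e^{-\lambda_0u}\eta$ for all $u\geq0$ and $\alpha(\eta)<\infty$. If $\mu\ll\alpha$, then $\theta_n/n\to1/\lambda_0$ a.s., and $\mu_tf\to\alpha f$ a.s.\ for all $f\in L^1(\alpha)$.
\end{thm}

\begin{thm}\label{thm:cex}
There is a process satisfying all the assumptions on $X$ in Theorem~\ref{thm:positive} except $\alpha(\eta)<\infty$, such that:
\begin{itemize}
\item[(i)] for every $x\in E$, $\PP_x(X_u\in\cdot\mid u<\tau)$ converges weakly to $\alpha$;
\item[(ii)] there is an open set $G$ with $\alpha(G)>0$ such that, for every $\mu$, $\mu_t(G)\to0$ almost surely.
\end{itemize}
\end{thm}

\begin{rem}
We do not obtain rates of convergence. When there are several minimal QSDs in Corollary~\ref{cor:chain}, we do not know whether $\mu_t$ converges.
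\end{rem}

\section{Properties of the Green operator}\label{sec:green}

\subsection{General properties}

Since $P_uA=\int_u^\infty P_r\,dr$, a probability measure $\beta$ is a QSD with rate $\lambda$ if and only if $\beta A=\beta/\lambda$. Likewise, a finite function $\eta\geq0$ satisfies $A\eta=\eta/\lambda$ if and only if $P_u\eta=e^{-\lambda u}\eta$ for all $u$. As observed in~\cite{BCV}, $A^n=\int_0^\infty\frac{u^{n-1}}{(n-1)!}P_u\,du$, so that
\begin{equation}\label{eq:moments}
A^n\un(x)=\EE_x[\tau^n]/n!\,.
\end{equation}
We define $h_t=e^{tA}\un=\sum_{n\geq0}\frac{t^n}{n!}A^n\un$, with values in $[1,\infty]$.

\begin{prop}\label{prop:square}
For all $t\geq0$, we have $Ah_t\leq h_{t+1}$ and $h_t^2\leq h_{4t}$.
\end{prop}

\begin{proof}
The first bound follows from $A\leq e^A$. By~\eqref{eq:moments}, $h_t(x)=\EE_x[J(t\tau)]$ with $J(z)=\sum_nz^n/(n!)^2$. Now
\[
J(z)^2=\sum_n\frac{z^n}{(n!)^2}\sum_{k=0}^n\binom nk^2=\sum_n\binom{2n}n\frac{z^n}{(n!)^2}\leq J(4z),
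\]
and Jensen's inequality concludes.
\end{proof}

\begin{prop}\label{prop:irr}
Assume~\eqref{eq:irr} and that $\int_0^\infty e^{\lambda u}\nu P_us\,du=\infty$ for all $\lambda>\lambda_0$. Then (A2) holds.
\end{prop}

\begin{proof}
Set $U_0=U-s\otimes\nu\geq0$ and $b(z)=\sum_{n\geq0}z^{n+1}\nu U_0^ns$. Expanding $U^n=(U_0+s\otimes\nu)^n$ gives
\[
\sum_{k\geq1}b(z)^k=\sum_{n\geq0}z^{n+1}\nu U^ns\geq z^2\int_0^\infty e^{(z-1)u}\nu P_us\,du .
\]
Hence $b(z)\geq1$ for all $z>1+\lambda_0$, and by monotonicity the inequality is strict. Let $\lambda>\lambda_0$ and $z=1+\lambda$. For $N$ large, the bounded function $g_0=\sum_{n\leq N}z^nU_0^ns$ satisfies $z\nu(g_0)\geq1$. Then $zUg_0\geq(g_0-s)+z\nu(g_0)s\geq g_0$. The function $g=Ug_0$ is bounded and positive, so $Ag>0$. Finally $P_ug=e^u\int_u^\infty e^{-r}P_rg_0\,dr$ has derivative $P_ug-P_ug_0\geq-\lambda P_ug$ for almost every $u$.
\end{proof}

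\subsection{Properties of a measure-valued branching process}

We construct a random tree. Each individual $v$ has a birth date $S_v$ and a path $X^v$, with starting point $x_v$, lifetime $\tau_v$ and occupation measure $\xi_v=\int_0^{\tau_v}\delta_{X^v_u}du$. The root is born at date $0$ and its path has law $\PP_\mu$. The children of $v$ are the atoms $(t,u)$ of a Poisson process with intensity $dt\,du$ on $(S_v,\infty)\times[0,\tau_v)$. The child $(t,u)$ is born at date $t$, and its path has law $\PP_{X^v_u}$, independently of everything else. We set
\[
M_t=\sum_{v:\,S_v\leq t}\xi_v,\qquad N_t=\#\{v:S_v\leq t\}.
\]
Generation $n$ contributes $\frac{t^n}{n!}\mu A^{n+1}$ to the mean of $M_t$, so
\begin{equation}\label{eq:mean}
\EE M_t=\mu Ae^{tA}\qquad\text{and}\qquad\EE N_t=\mu(h_t).
\end{equation}
We shall always work with initial laws such that $\mu(h_t)<\infty$ for all $t$.

Given the paths of the individuals born up to date $t$, births in $dy$ occur at rate $M_t(dy)$. Therefore the paths, listed in order of birth, have the law of $X^{(1)},X^{(2)},\ldots$, and we may take
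\begin{equation}\label{eq:embed}
M_t=\theta_{N_t}\,\mu_{\theta_{N_t}} .
\end{equation}
Given the path of the root, the subtrees of its infinitely many children, with dates shifted to start at $0$, are i.i.d. This shows that $\theta_n\to\infty$, and gives the following zero-one law.

\begin{lem}\label{lem:01}
Consider a property which holds for the tree as soon as it holds for the shifted subtree of one individual. If it has positive probability from every starting point, then it holds almost surely.
\end{lem}

\begin{lem}\label{lem:var}
Let $0\leq r\leq t$ and $\EE M_t|f|<\infty$, and set $g_{r'}=e^{(t-r')A}|f|$. Then
\begin{equation}\label{eq:qv}
\EE\big[(M_tf-M_re^{(t-r)A}f)^2\big]\leq2\int_r^t\mu Ae^{r'A}A(g_{r'}Ag_{r'})\,dr'.
\end{equation}
If $|f|\leq h_1$, this is at most $2(t-r)\,\mu(h_{t+3(t-r)+10})$.
\end{lem}

\begin{proof}
By~\eqref{eq:mean} and the branching property, $M_{r'}e^{(t-r')A}f$ is the conditional expectation of $M_tf$ given the past at date $r'$. This martingale has finite variation, and its jumps are the numbers $\xi_v(e^{(t-S_v)A}f)$. Its quadratic variation is the sum of their squares. By the Markov property, $\EE_y[(\int_0^\tau g(X_u)du)^2]=2A(gAg)(y)$ for $g\geq0$. Since births occur at rate $M_{r'}$, \eqref{eq:qv} follows from~\eqref{eq:mean}.

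If $|f|\leq h_1$, Proposition~\ref{prop:square} gives $g_{r'}Ag_{r'}\leq h_{t-r'+2}^2\leq h_{4(t-r')+8}$. The integrand is then at most $\mu(h_{r'+4(t-r')+10})$.
\end{proof}

\begin{lem}\label{lem:time}
Let $\rho>0$. If, almost surely, $M_{t+\delta}\un/M_t\un\to e^{\rho\delta}$ for all $\delta>0$, then $\theta_n/n\to\rho$ almost surely.
\end{lem}

\begin{proof}
The process $N_t-1$ is a standard Poisson process evaluated at $\int_0^tM_r\un\,dr$. By dominated convergence, this integral is equivalent to $M_t\un/\rho$. Hence $\theta_{N_t}/N_t=M_t\un/N_t\to\rho$, and $N_t$ visits every positive integer.
\end{proof}

In that case $\theta_{n+1}/\theta_n\to1$. Limits along $(\theta_n)$ then extend to all times, because for $f\geq0$ and $t\in[\theta_n,\theta_{n+1}]$,
\begin{equation}\label{eq:interp}
\frac{\theta_n}{\theta_{n+1}}\,\mu_{\theta_n}f\leq\mu_tf\leq\frac{\theta_{n+1}}{\theta_n}\,\mu_{\theta_{n+1}}f,
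\qquad\|\mu_t-\mu_{\theta_n}\|_{TV}\leq2\Big(1-\frac{\theta_n}{\theta_{n+1}}\Big).
\end{equation}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof1}

We first bound $M_t$ from below on the exponential scale. We then show that $M_t$ is a mixture of the measures $M_{3t/4}A^n$, up to a negligible error, and that only the indices $n\approx t/(4\lambda_0)$ matter.

Conditioning on the starting point, we may assume that $\mu=\delta_x$, with $x$ as in (A1). Set $\rho=1/\lambda_0$. By~\eqref{eq:moments} and~\eqref{eq:mean}, for each $\rho'>\rho$ there is a constant $C$ such that, for all $n$ and $t$,
\begin{equation}\label{eq:upper}
h_t(x)\leq Ce^{\rho't}\qquad\text{and}\qquad\EE[M_tA^n\un]\leq C(\rho')^ne^{\rho't}.
\end{equation}

\subsection{Exponential growth}

\begin{prop}\label{prop:growth}
Almost surely, $\liminf_{t\to\infty}t^{-1}\log M_t\un\geq\rho$.
\end{prop}

\begin{proof}
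Let $\lambda>\lambda_0$, take $g$ as in (A2), and set $V_t=M_tg$. Since $Ag>0$, the i.i.d.\ contributions of the children of the root to $V$ are not a.s.\ zero. Thus $V_t\uparrow\infty$.

Fix $L>0$. An individual born at $y$ increases $V$ by at least $\zeta=\int_0^{\tau\wedge L}g(X_u)du$. We have $\zeta\leq b:=L\|g\|_\infty$, and $\EE_y\zeta\geq\kappa g(y)$ with $\kappa=(1-e^{-\lambda L})/\lambda$. The drift of $1/V_t$ is therefore at most
\[
-\int M_t(dy)\,\frac{\EE_y\zeta}{V_t(V_t+b)}\leq-\frac{\kappa}{V_t+b}.
\]
Let $\kappa'<\kappa$. Once $V_t$ exceeds a large enough constant, $e^{\kappa't}/V_t$ is a nonnegative local supermartingale, so it is a.s.\ bounded. Let $\kappa'\uparrow\kappa$, $L\to\infty$ and $\lambda\downarrow\lambda_0$.
\end{proof}

\subsection{Approximation by an eigenmeasure}

\begin{prop}\label{prop:eigen}
Let $\delta\in(0,1]$ and $|f|\leq1$. Almost surely, as $t\to\infty$ in $\delta\NN$,
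\[
M_t(Af)-\rho M_tf=o(M_t\un)\qquad\text{and}\qquad M_{t+\delta}\un/M_t\un\to e^{\rho\delta}.
\]
\end{prop}

\begin{proof}
Set $r=3t/4$, $\ell=t/4$ and $m_{t,n}=\frac{\ell^n}{n!}M_rA^n$. Then
\[
M_re^{\ell A}=\sum_nm_{t,n},\qquad M_re^{\ell A}A=\sum_n\frac n\ell\,m_{t,n},\qquad M_re^{(\ell+\delta)A}=\sum_n\Big(1+\frac\delta\ell\Big)^nm_{t,n}.
\]
Apply Lemma~\ref{lem:var} to $\un$, $f$ and $Af$ between $r$ and $t$, and to $\un$ between $r$ and $t+\delta$. By~\eqref{eq:upper}, the four second moments are $O(e^{1.8\rho t})$. By Chebyshev's inequality and the Borel--Cantelli lemma, the errors are a.s.\ $O(e^{0.95\rho t})$, which is $o(M_t\un)$ by Proposition~\ref{prop:growth}. So, up to errors $o(M_t\un)$,
\begin{equation}\label{eq:four}
\begin{aligned}
M_t\un&\approx\sum_nm_{t,n}\un,&\qquad M_{t+\delta}\un&\approx\sum_n(1+\delta/\ell)^nm_{t,n}\un,\\
M_tf&\approx\sum_nm_{t,n}f,&M_t(Af)&\approx\sum_n(n/\ell)\,m_{t,n}f .
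\end{aligned}
\end{equation}

Fix $\varepsilon>0$ and set $B_t=\sum_{n:\,|n/\ell-\rho|>\varepsilon}e^{n/\ell}\,m_{t,n}\un$. Let $\rho'\in(\rho,\rho+\varepsilon/2)$, and let $\Pi$ be a Poisson variable with mean $\rho'\ell$. We use~\eqref{eq:upper} with a constant in $(\rho,\rho')$, in order to absorb the factor $e^{n/\ell}$ for large $t$. This gives
\[
\EE B_t\leq Ce^{\rho'r}\sum_{|n/\ell-\rho|>\varepsilon}\frac{(\rho'\ell)^n}{n!}=Ce^{\rho't}\,\PP(|\Pi/\ell-\rho|>\varepsilon)\leq2Ce^{\rho't-c\ell},
\]
where, by Chernoff's bound, $c>0$ depends only on $\rho$ and $\varepsilon$. Choosing $\rho'<\rho+c/8$, we get $\EE B_t=O(e^{(\rho-c/8)t})$. By Markov's inequality, the Borel--Cantelli lemma and Proposition~\ref{prop:growth}, $B_t=o(M_t\un)$ a.s.

The weights $1$, $n/\ell$ and $(1+\delta/\ell)^n$ are at most $e^{n/\ell}$. Hence the sums in~\eqref{eq:four} can be restricted to $|n/\ell-\rho|\leq\varepsilon$. In this range, $(1+\delta/\ell)^n$ lies between $e^{(\rho-\varepsilon)\delta}-o(1)$ and $e^{(\rho+\varepsilon)\delta}$. Letting $\varepsilon\to0$ concludes.
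\end{proof}

\subsection{End of the proof}

We may assume $0\leq f\leq1$. Apply Proposition~\ref{prop:eigen} with $\delta=2^{-j}$, $j\geq0$. The functions $M_tf$, $M_t(\un-f)$ and $M_t(Af)$ are nondecreasing in $t$. So both conclusions extend to real $t\to\infty$, the second one for every $\delta>0$. Lemma~\ref{lem:time} gives $\theta_n/n\to\rho$. By~\eqref{eq:embed} and~\eqref{eq:interp}, $\mu_t(Af)-\rho\mu_tf\to0$.

Finally, set $g=\int_0^ue^{\lambda_0r}P_rf\,dr$ and $\varphi=e^{\lambda_0u}P_uf-f-\lambda_0g$, which is bounded. The set $\{A\un<\infty\}$ carries $\mu_t$, by~\eqref{eq:upper}. On this set, integrating the derivative of $r\mapsto e^{\lambda_0r}P_rAf$ gives $A\varphi=-g$. Thus $e^{\lambda_0u}P_uf-f=\varphi-\lambda_0A\varphi$, and the last claim follows from the previous one applied to $\varphi$.\qed

\section{Proof of the corollaries}\label{sec:cor}

\subsection{Tightness}

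\begin{prop}\label{prop:tight}
Assume (A1) and (A2), and that $E$ is locally compact. Assume also that:
\begin{itemize}
\item[(a)] $Af$ is bounded and continuous for all bounded measurable $f$ with compact support;
\item[(b)] for all $\varepsilon>0$, there are a compact set $K$ and a bounded $\varphi\geq0$ with $\un_{E\setminus K}\leq\varepsilon A\un+\varphi$ and $\|A\varphi\|_\infty\leq\varepsilon$.
\end{itemize}
Then, almost surely, $(\mu_t)$ is tight as $t\to\infty$ and its limit points are QSDs with rate $\lambda_0$. If there is only one such QSD $\alpha$, then $\mu_tf\to\alpha f$ a.s.\ for all bounded measurable $f$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:general}, $\mu_t(A\un)\to1/\lambda_0$ and $\limsup\mu_t\varphi\leq\lambda_0\varepsilon$. So $\limsup\mu_t(E\setminus K)\leq\varepsilon(\lambda_0+1/\lambda_0)$, which is tightness. Apply the theorem to a countable family of continuous compactly supported functions that determines Radon measures. By (a), every limit point $\beta$ satisfies $\beta A=\beta/\lambda_0$.

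In case of uniqueness, $\mu_t\to\alpha$ weakly. For $f$ as in (a), $\mu_tf=\lambda_0\mu_t(Af)+o(1)\to\lambda_0\alpha Af=\alpha f$. Tightness extends this to all bounded measurable $f$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:domain}}

We use three classical facts, none of which involves the regularity of $\partial D$.
\begin{itemize}
\item Krylov's estimate~\cite[Chapter~2]{Kry}: $A\un_G\leq C|G|^{1/d}$ for all Borel sets $G\subset D$. In particular $A$ is bounded, and (b) holds with $\varphi=\un_{D\setminus K}$.
\item The Krylov--Safonov theorem~\cite{KS}: bounded functions which are harmonic for $X$ in a ball satisfy a uniform interior H\"older estimate. On a ball of radius $r$ in $D$, $Af$ is such a function plus a term $O(r^2\|f\|_\infty)$. So $\{Af:|f|\leq1\}$ is equicontinuous on compact subsets of $D$, and (a) holds.
\item The support theorem~\cite[Section~I.8]{Bass}: from any point, $X$ visits any ball of $D$ before $\tau$ with positive probability. With the strong Markov property and the continuity of $Af$, this shows that for bounded $f\geq0$, either $Af\equiv0$ or $Af>0$ on $D$.
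\end{itemize}

We construct a principal eigenfunction, in the spirit of~\cite{BNV}. On the space $C_b(D)$, write $A^2=A\un_KA+A\un_{D\setminus K}A$. The first operator is compact by Ascoli's theorem, and the norm of the second tends to $0$ as $K\uparrow D$. So $A^2$ is compact. The spectral radius $\rho$ of $A$ is positive, since $A\un_K\geq c\un_K$ with $c>0$ for a closed ball $K\subset D$. The Krein--Rutman theorem gives a nonzero $\eta_0\geq0$ in $C_b(D)$ with $A^2\eta_0=\rho^2\eta_0$. Then $\eta=\eta_0+A\eta_0/\rho$ satisfies $A\eta=\rho\eta$, and is positive.

Set $\lambda_0=1/\rho$. Condition (A2) holds with $g=\eta$. Condition (A1) holds at every point, by~\eqref{eq:moments} and $\|A^n\|^{1/n}\to\rho$. By Proposition~\ref{prop:tight} a QSD exists, and it remains to prove uniqueness.

Integrating $\eta$ shows that every QSD has rate $\lambda_0$. Let $\beta_1,\beta_2$ be two of them and $\gamma=\beta_1/\beta_1(\eta)-\beta_2/\beta_2(\eta)$. From $\gamma A=\rho\gamma$ we get $\gamma^\pm A\geq\rho\gamma^\pm$, and integrating $\eta$ shows that equality holds. If $\gamma\neq0$, both parts are nonzero because $\gamma(\eta)=0$. Take $G$ with $\gamma^+(G)=0<\gamma^-(G)$. Then $\gamma^+A\un_G=0<\gamma^-A\un_G$, which contradicts the third fact. So $\beta_1=\beta_2$.\qed

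\subsection{Proof of Corollary~\ref{cor:line}}

After a change of variable, $X$ is in natural scale on $(0,\infty)$ and $A(x,dy)=(x\wedge y)\,m(dy)$. The speed measure $m$ is Radon, has full support, and satisfies $\int_0^1y\,m(dy)<\infty$. For $\lambda>0$, let $\psi_\lambda$ be the unique solution of the Volterra equation
\[
\psi(x)=x-\lambda\int_{(0,x)}(x-y)\psi(y)\,m(dy)
\]
such that $\psi(x)/x$ is bounded on bounded sets. It is continuous, and positive near $0$.

If $\beta$ is a QSD with rate $\lambda$, then $\beta=\lambda\beta A=\lambda\psi m$, where $\psi(x)=\int(x\wedge y)\beta(dy)=x-\int(x-y)^+\beta(dy)$. So $\psi=\psi_\lambda$, and $\psi_\lambda>0$. Hence there is at most one QSD for each rate, and all rates are at most
\[
\lambda_0:=\sup\{\lambda>0:\psi_\lambda>0\text{ on }(0,\infty)\}>0 .
\]

Suppose that $\psi_\lambda>0$ and set $\beta=\lambda\psi_\lambda m$. The positivity of $x-\int(x-y)^+\beta(dy)$ for large $x$ forces $\beta(\un)\leq1$. So $\int(x\wedge y)\beta(dy)\leq\psi_\lambda(x)$, that is, $\beta A\leq\beta/\lambda$. Evaluating on $[1,2]$ gives $\lambda\leq1/m([1,2])$, so $\lambda_0<\infty$. By~\eqref{eq:moments}, $\int\EE_x[e^{\lambda'\tau}]\beta(dx)<\infty$ for $\lambda'<\lambda$. The integrand is nondecreasing in $x$ and $\beta$ has full support. This proves (A1) at every point.

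If $\lambda>\lambda_0$, then $\psi_\lambda$ has a first positive zero $L$. Set $g=\psi_\lambda\un_{(0,L)}$. The process killed at $0$ and $L$ has Green kernel
\[
A_L(x,dy)=\big(x(L-y)/L-(x-y)^+\big)\,m(dy),\qquad x,y\in(0,L).
\]
The Volterra equation at $x$ and at $L$ gives $\lambda A_Lg=g$. Hence $P_ug\geq e^{-\lambda u}g$, which proves (A2).

Condition (a) is clear. For (b), note that $A\un_G\leq\int_Gy\,m(dy)$, and take $K=[1/L,L]$ with $L$ large. If $\int^\infty y\,m(dy)<\infty$, choose $\varphi=\un_{E\setminus K}$. Otherwise $A\un(x)\to\infty$ as $x\to\infty$, and we choose $\varphi=\un_{(0,1/L)}$. Proposition~\ref{prop:tight} now gives both the existence of a QSD with rate $\lambda_0$ and the convergence.\qed

\subsection{Proof of Corollary~\ref{cor:chain}}

Fix a state $o$. Proposition~\ref{prop:irr}, with $\nu=\delta_o$ and $s=U(\cdot,o)$, gives (A2). Condition (a) follows from $A(x,y)\leq A(y,y)$, and (b) holds with $\varphi=0$.

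To check (A1), fix $x$ and $\rho'>1/\lambda_0$, and set $a_n=A^n\un(x)$. By assumption, $a_n=O(L_0^n)$ for some $L_0$. Take $L>\max(L_0,\rho')$. The set $K=\{A\un<L\}$ is finite, so $A^n\un_K(x)\leq C(\rho')^n$ by definition of $\lambda_0$. Since $\un\leq A\un/L+\un_K$, we have $a_n\leq a_{n+1}/L+C(\rho')^n$. Iterating gives $a_n\leq C(\rho')^n/(1-\rho'/L)$, and (A1) follows from~\eqref{eq:moments}.\qed

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:pos}

By absolute continuity, we may take $\mu=\alpha$. We normalize $\alpha(\eta)=1$ and set $\rho=1/\lambda_0$ and $\bar M_t=e^{-\rho t}M_t$. Then $\alpha(h_t)=e^{\rho t}$, and $W_t=\bar M_t\eta$ is a nonnegative martingale with mean $\rho$. Let $W$ be its limit. We prove that $W>0$, then a maximal inequality, and finally that $\bar M_tf\to W\alpha f$.

By~\eqref{eq:irr}, $R=A-s\otimes\nu$ is a nonnegative kernel, and $s\leq\rho\eta/\nu(\eta)$. We shall use the identity
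\begin{equation}\label{eq:cycle}
\alpha=\alpha(s)\sum_{n\geq0}\rho^{-n-1}\nu R^n .
\end{equation}
To see it, iterate $\rho\alpha=\alpha R+\alpha(s)\nu$. The remainder $\rho^{-n}\alpha R^n$ decreases to a measure $\beta$ with $\beta R=\rho\beta$. Integrating $\eta$ gives $\beta(s)\nu(\eta)=0$, so $\beta=0$.

\subsection{Positivity of the martingale limit}

We use the size-biasing method of Lyons, Pemantle and Peres~\cite{LPP}. No $L\log L$ condition is needed here, because $\log\eta$ cannot decrease quickly along the spine.

\begin{prop}\label{prop:W}
Almost surely, $W>0$.
\end{prop}

\begin{proof}
Under a probability $\PP^*$, define a stationary sequence $(x_i,\omega_i,u_i)_{i\geq0}$ as follows. The point $x_0$ has law $\pi=\eta\alpha$. Given the past and $x_i=y$, the path $\omega_i$ and the time $u_i$ have law
\[
\lambda_0\,\un_{u<\tau(\omega)}\,\frac{\eta(\omega(u))}{\eta(y)}\,\PP_y(d\omega)\,du,
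\]
and $x_{i+1}=\omega_i(u_i)$. Each $u_i$ is exponential with parameter $\lambda_0$. Let $\xi_i$ be the occupation measure of $\omega_i$. Let $0=S_0<S_1<\cdots$ be the points of an independent Poisson process with rate $\rho$. We build a tree with a spine of individuals having paths $\omega_i$ and birth dates $S_i$, each of which also has ordinary children according to the usual rule.

Write $W_t$ as a sum over the lines of descent from the root and apply Mecke's formula at each birth. For a line with $n$ births, the ratios of $\eta$ telescope, and the remaining weight is $\rho\cdot e^{-\rho t}\rho^n\,dS_1\cdots dS_n$. Hence $\EE[W_tF(W_t)]=\rho\,\EE^*[F(W_t)]$ for $F\geq0$. Moreover,
\[
\EE^*[W_t\mid\text{spine}]\leq\Sigma:=\sum_{i\geq0}e^{-\rho S_i}\xi_i(\eta).
\]
We claim that $\Sigma<\infty$ a.s. By the definition of $\PP^*$,
\[
\EE^*\Big[e^{-u_i}\frac{\eta(x_i)}{\eta(x_{i+1})}\Big]\leq\lambda_0\,\alpha(\eta)=\lambda_0,
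\qquad
\EE^*\Big[e^{-u_i}\frac{\xi_i(\eta)}{\eta(x_{i+1})}\Big]\leq\lambda_0\,\alpha A\eta=1 .
\]
The first bound shows that the stationary increments of $\log\eta(x_i)$ have an integrable negative part. By Birkhoff's theorem, $i^{-1}\log\eta(x_i)$ converges a.s.\ in $(-\infty,\infty]$. By stationarity it tends to $0$ in probability, so the limit is $0$. The second bound and the Borel--Cantelli lemma give $\xi_i(\eta)\leq i^2e^{u_i}\eta(x_{i+1})=e^{o(i)}$ for large $i$. Since $\rho S_i/i\to1$, the claim follows.

By Jensen's inequality, $\EE[W_t/(1+W_t)]\geq\rho\,\EE^*[1/(1+\Sigma)]>0$ for all $t$. So $\PP(W>0)>0$. Let $q(y)$ be the probability that $\liminf\bar M_t\eta>0$ when the root starts from $y$. We have $\alpha(q)>0$, so~\eqref{eq:cycle} gives $\nu A^nq>0$ for some $n$. Then $A^{n+1}q\geq s\,\nu A^nq>0$ everywhere. Considering the individuals of generation $n+1$, we get $q>0$ everywhere, and Lemma~\ref{lem:01} concludes.
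\end{proof}

\subsection{A maximal inequality}

The next proof combines Nummelin's splitting~\cite{Num} with a truncation of the kind used by Nerman~\cite{Ner}.

\begin{prop}\label{prop:max}
There is an a.s.\ finite random variable $\Xi$ such that, for every $f\geq0$ in $L^1(\alpha)$, $\limsup_{t\to\infty}\bar M_tf\leq\Xi\,\alpha(f)$ almost surely.
\end{prop}

\begin{proof}
\emph{Step 1: decomposition into clusters.} Choose a measurable $p:E^2\to[0,1]$ with $p(x,y)A(x,dy)=s(x)\nu(dy)$. Mark each child $w$ of each individual $v$ independently, with probability $p(x_v,x_w)$. Unmarked children then have mean kernel $R$. The \emph{cluster} of $w$ consists of $w$ and of the descendants reached from $w$ through unmarked individuals only. Let $\varphi_w(r)$ be the sum of $\xi_z(f)$ over the members $z$ of this cluster born by date $S_w+r$. Set
\[
\Phi_v(r)=\sum_{w\text{ marked child of }v}\varphi_w(r+S_v-S_w).
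\]
These functions are nondecreasing and vanish for $r<0$, and
\[
M_tf=\varphi_{\rm root}(t)+\sum_v\Phi_v(t-S_v).
\]
Given $S_v$ and $x_v$, the mean of $\varphi_v(r)$ is $e^{rR}Af(x_v)$. The mean of $\Phi_v(r)$ is $s(x_v)k(r)$, where $k(r)=\int_0^r\nu e^{r'R}Af\,dr'$.

Let $Gf=\int_0^\infty e^{-\rho r}e^{rR}Af\,dr=\sum_n\rho^{-n-1}R^nAf$. By~\eqref{eq:cycle},
\begin{equation}\label{eq:k}
\int_0^\infty e^{-\rho r}k(r)\,dr=\frac{\nu Gf}{\rho}=\frac{\alpha(f)}{\alpha(s)}.
\end{equation}
Since $\nu R^nGf\leq\rho^n\nu Gf<\infty$, \eqref{eq:cycle} also shows that $Gf<\infty$ $\alpha$-a.e. So $\int e^{-\rho r}\varphi_{\rm root}(r)dr<\infty$ a.s., and by monotonicity $e^{-\rho t}\varphi_{\rm root}(t)\to0$.

\emph{Step 2: truncation.} Set $\Psi_v=e^\rho\int_0^\infty e^{-\rho r}\Phi_v(r)dr$. By monotonicity, $\sum_{n\in\NN}e^{-\rho n}\Phi_v(n-S_v)\leq e^{-\rho S_v}\Psi_v$. By~\eqref{eq:k}, $\Psi:=\Psi_{\rm root}$ has mean $e^\rho\alpha(f)$. The pairs $(S_v,x_v)$ have intensity $(\delta_0+\rho e^{\rho t}dt)\otimes\alpha$. Integrating in $t$, we obtain
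\[
\EE\sum_v\un_{\Psi_v>e^{\rho S_v}}\leq1+\EE\Psi,\qquad
\EE\sum_ve^{-2\rho S_v}\Psi_v^2\,\un_{\Psi_v\leq e^{\rho S_v}}\leq1+\EE\Psi .
\]
Define $\Delta_v(n)=e^{-\rho n}\Phi_v(n-S_v)\un_{\Psi_v\leq e^{\rho S_v}}$. By the first bound, only finitely many individuals are truncated, and each of them has $\Psi_v<\infty$. Hence $\bar M_nf-\sum_v\Delta_v(n)\to0$ a.s. By the second bound, $\sum_n\sum_v\EE[\Delta_v(n)^2]<\infty$.

\emph{Step 3: orthogonality.} Fix $n$ and set $D_v=\Delta_v(n)-\EE[\Delta_v(n)\mid S_v,x_v]$, labelling children by order of birth. The \emph{level} of $v$ is the number of marked individuals on the line from the root to $v$, including $v$. Let $v\neq w$, where $w$ is not an ancestor of $v$. Let $\mathcal H$ be generated by $S_w$, $x_w$, the mark of $w$ and everything outside the subtree of $w$. Both levels are $\mathcal H$-measurable, and $\EE[D_w\mid\mathcal H]=0$.

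The function $\Phi_v$ involves the subtree of $w$ only if $w$ lies in the cluster of a marked child of $v$. In that case the two levels differ by one. So $D_v$ is $\mathcal H$-measurable on the event that the levels have the same parity. The variables $D_v\un_{\{v\text{ has even level}\}}$ are therefore orthogonal, and likewise for odd levels. It follows that $\EE[(\sum_vD_v)^2]\leq2\sum_v\EE[\Delta_v(n)^2]$, which is summable in $n$. Consequently, almost surely,
\begin{equation}\label{eq:meanbound}
\limsup_n\bar M_nf\leq\limsup_n\,e^{-\rho n}\sum_vs(x_v)\,k(n-S_v).
\end{equation}

\emph{Step 4: conclusion.} The martingale $\sum_{0<S_v\leq t}s(x_v)-\int_0^tM_rs\,dr$ has variance at most $e^{\rho t}$, so it is a.s.\ $o(e^{\rho t})$ along the integers. Also $M_rs\leq\rho e^{\rho r}\sup_tW_t/\nu(\eta)$. Hence $\Xi_0=\sup_te^{-\rho t}\sum_{S_v\leq t}s(x_v)$ is a.s.\ finite. Grouping the individuals according to the integer part of $S_v$, we bound the right-hand side of~\eqref{eq:meanbound} by
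\[
\Xi_0\,e^\rho\sum_{j\geq0}e^{-\rho j}k(j)\leq\Xi_0\,e^{2\rho}\alpha(f)/\alpha(s).
\]
Finally, $\bar M_tf\leq e^\rho\bar M_{\lceil t\rceil}f$.
\end{proof}

\subsection{End of the proof}

Set $T_r=e^{-\rho r}e^{rA}$. The Markov kernel $Q\varphi=A(\eta\varphi)/(\rho\eta)$ preserves $\pi=\eta\alpha$, and $T_rf=\eta\,e^{\rho r(Q-I)}(f/\eta)$. Each $Q(x,\cdot)$ dominates a positive multiple of $\eta\nu$, so $\pi$ is ergodic. By the mean ergodic theorem, the range of $Q-I$ is dense among the centred functions of $L^1(\pi)$. Moreover,
\[
(Q-I)e^{t(Q-I)}=\sum_ne^{-t}\frac{t^n}{n!}\Big(\frac nt-1\Big)Q^n
\]
has norm at most $t^{-1/2}$. Therefore $\alpha(|T_rf-\alpha(f)\eta|)\to0$ as $r\to\infty$, for all $f\in L^1(\alpha)$.

Let $0\leq f\leq1$, $r\in\NN$ and $\delta>0$. By Lemma~\ref{lem:var}, $\bar M_tf-\bar M_{t-r}T_rf$ has second moment $O(e^{-\rho t})$, so it tends to $0$ a.s.\ along $\delta\NN$. By Proposition~\ref{prop:max},
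\[
\limsup_{t\to\infty,\ t\in\delta\NN}|\bar M_tf-W\alpha f|\leq\Xi\,\alpha(|T_rf-\alpha(f)\eta|).
\]
Let $r\to\infty$, and then $\delta\to0$ using the monotonicity of $M_tf$. We get $\bar M_tf\to W\alpha f$ a.s. Truncation and Proposition~\ref{prop:max} extend this to all $f\in L^1(\alpha)$. Since $W>0$, the theorem follows from Lemma~\ref{lem:time}, \eqref{eq:embed} and~\eqref{eq:interp}.\qed

\section{Proof of Theorem~\ref{thm:cex}}\label{sec:cex}

In the example below, the Yaglom limit is governed by jumps so rare that the reinforced process does not make them in time.

\subsection{The process and its Yaglom limit}

Let $E$ be the disjoint union of $E_-=(0,\infty)$ and $E_+=[0,\infty)$. For a small $\gamma\in(0,1/4]$, chosen later, set
\[
p_+(u)=\tfrac12e^{-u}(1+u)^{-2},\qquad a=1-\int_0^\infty p_+\in[\tfrac12,1),\qquad p_-(u)=a\gamma(1+u)^{-1-\gamma}.
\]
Then $p=p_-+p_+$ is a probability density. Let $\bar p(u)=\int_u^\infty p$. The process evolves as follows.
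\begin{itemize}
\item In $E_-$ it decreases at unit speed, and \emph{renews} on reaching $0$.
\item In $E_+$ it increases at unit speed. At position $y$, it renews at rate $e^{-y}$ and is absorbed at rate $1+2/(1+y)-e^{-y}$.
\item At a renewal, it jumps to $\ell\in E_-$ with density $e^{-\ell}p_-(\ell)$, to $0\in E_+$ with probability $1/2$, and to $\partial$ otherwise.
\end{itemize}
The time between two renewals has defective density $e^{-u}p(u)$. A renewal has positive probability from every point, so~\eqref{eq:irr} holds.

Let $T$ be the first renewal time, and set $F_x(du)=e^u\PP_x(T\in du)$ and $\eta(x)=F_x([0,\infty))>0$. For $x\in E_-$ we have $F_x=e^x\delta_x$. For $x\in E_+$, $F_x$ has a density bounded by $e^{-u}$. Let $H=\sum_{n\geq0}p^{*n}$ be the renewal measure of $p$. Decomposing at the last renewal gives
\begin{equation}\label{eq:last}
e^uP_u\varphi(x)=e^u\EE_x[\varphi(X_u);u<T\wedge\tau]+(F_x*H*g_\varphi)(u),
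\end{equation}
where
\[
g_\varphi(w)=\int_{E_-}e^{-y}p_-(y+w)\varphi(y)\,dy+\tfrac12(1+w)^{-2}\varphi|_{E_+}(w).
\]
Define the probability measure $\alpha$ by $\alpha(\varphi)=c\int_0^\infty g_\varphi$. Its density is $ca\,e^{-y}(1+y)^{-\gamma}$ on $E_-$ and $\frac c2(1+y)^{-2}$ on $E_+$. Since $\eta(y)=e^y$ on $E_-$, we have $\alpha(\eta)=\infty$.

Recall that $H*\bar p\equiv1$. For $\varphi=\eta$, the Markov property gives $g_\eta=\bar p$, and the first term in~\eqref{eq:last} is $F_x((u,\infty))$. So $e^uP_u\eta=\eta$. Similarly, $\int\alpha(dx)F_x$ has density $c\bar p$, and the first term in~\eqref{eq:last} has $\alpha$-integral $c\int_u^\infty g_\varphi$. So $e^u\alpha P_u=\alpha$, and $\alpha$ is a QSD with rate $1$.

We now use the strong renewal theorem~\cite{Don,VT} (see also~\cite{CD}). It states that if a non-arithmetic law on $[0,\infty)$ has tail $\bar p(u)\sim au^{-\gamma}$ with $0<\gamma<1$, and gives mass $O(\bar p(u)/u)$ to $(u,u+1]$, then $H((u,u+\delta])\sim\kappa\delta u^{\gamma-1}$ for all $\delta>0$ and some $\kappa>0$. Since $F_x$ has an exponential tail, $F_x*H$ satisfies the same estimate with constant $\kappa\eta(x)$.

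Let $\varphi$ be bounded and continuous. Then $g_\varphi$ is continuous and $O((1+w)^{-1-\gamma})$. In~\eqref{eq:last}, the first term is $O(u^{-2})$, and the renewals before time $u/2$ contribute $O(u^{-1-\gamma}u^\gamma)$. The later ones give a Riemann sum, so that
\[
u^{1-\gamma}e^uP_u\varphi(x)\xrightarrow[u\to\infty]{}\kappa\,\eta(x)\int_0^\infty g_\varphi .
\]
This proves (i). It also shows that $h_t(x)<\infty$ for all $t$ and $x$. To prove (ii), we may assume that $\mu=\delta_x$. We take $G=(0,1)\subset E_-$.

\subsection{An upper bound on the mass of $G$}

Consider all the renewals $z$ occurring in the paths of the tree. Let $S(z)$ be the birth date of the individual in whose path $z$ occurs. Each passage through $G$ lasts at most one unit of time and ends with a renewal. So $M_t(G)\leq\#\{z:S(z)\leq t\}$.

Along a line of descent, an excursion of length $u$ between two renewals may be shared among $n+1$ individuals. The $n$ branching points have volume $u^n/n!$. For $n\geq1$, the difference $r$ between the dates of the two renewals has intensity $r^{n-1}dr/(n-1)!$. Multiplying by $e^{-r}$ and by the density $e^{-u}p(u)$, and summing over $n\geq0$, we obtain
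\begin{equation}\label{eq:m21}
\EE\sum_{z'}e^{-(S(z')-S(z))}\,\phi\big(u(z'),S(z')-S(z)\big)=\int_0^\infty p(u)\,\EE[\phi(u,\Lambda_u)]\,du .
\end{equation}
Here $\phi\geq0$, the expectation is conditional on the history of the line up to $z$, and $z'$ ranges over the renewals that directly follow $z$, after an excursion of length $u(z')$. The variable $\Lambda_u$ is a sum of a Poisson$(u)$ number of independent standard exponential variables. The formula also holds for each type of excursion separately, with $p_\pm$ in place of $p$, and for the first renewals, with $F_x$ in place of $p$.

Let $L\geq1$ and $w(z)=L+S(z)$. Call $z$ \emph{bad} if it sends the process to some $\ell\in E_-$ with $\ell>2w(z)$. The expected number of bad renewals is at most $e^{-2L}\EE\sum_ze^{-2S(z)}$. This sum has finite mean by~\eqref{eq:m21}, because $\int p(u)\EE[e^{-\Lambda_u}]du<1$. So the probability that a bad renewal exists tends to $0$ as $L\to\infty$.

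For $w\geq1$, define
\[
I(w)=\int_0^{2w}p_-(u)\,\EE[(1+\Lambda_u/w)^6]\,du+\int_0^\infty p_+(u)\,\EE[(1+\Lambda_u/w)^6]\,du .
\]
Since $\EE[\Lambda_u^j]=O(u+u^j)$, there is an absolute constant $C_0$ with $\EE[(1+\Lambda_u/w)^6]-1\leq C_0(u/w+(u/w)^6)$. For $u\leq2w$, this is at most $33C_0u/w$. Moreover, $\int_0^{2w}up_-(u)du\leq3a\gamma w^{1-\gamma}$ and $\int_{2w}^\infty p_-\geq\frac a2w^{-\gamma}$. Thus
\[
I(w)\leq1-a\big(\tfrac12-99C_0\gamma\big)w^{-\gamma}+O(1/w).
\]
We fix $\gamma$ such that $99C_0\gamma\leq1/8$. For $L$ large, $I(w)\leq1-\frac a4w^{-\gamma}$ for all $w\geq L$.

Let $\mathcal Z_n$ be the set of renewals which are the $n$-th on their line and have no bad predecessor. Set $\sigma_n=\EE\sum_{z\in\mathcal Z_n}e^{-S(z)}w(z)^6$. Then $\sigma_1<\infty$, since $F_x$ has moments of all orders. By~\eqref{eq:m21},
\[
\sigma_{n+1}=\EE\sum_{z\in\mathcal Z_n}e^{-S(z)}w(z)^6I(w(z))\leq\sigma_n-\frac a4\,\EE\sum_{z\in\mathcal Z_n}e^{-S(z)}w(z)^{6-\gamma}.
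\]
Summing over $n$ shows that $\sum_ze^{-S(z)}(1+S(z))^5<\infty$ a.s.\ on the event that no renewal is bad. Letting $L\to\infty$, we conclude that, almost surely,
\begin{equation}\label{eq:up}
M_t(G)=O(t^{-5}e^t).
\end{equation}

\subsection{A lower bound on the total mass}

Suppose first that the root starts from $y\in E_+$, and cut every path at its first renewal. This leaves a measure $M^+_t\leq M_t$, which is the branching process of Section~\ref{sec:green} for the semigroup
\[
P_u^+\varphi(y)=e^{-u}\frac{\chi(y)}{\chi(y+u)}\varphi(y+u),\qquad\chi(y)=(1+y)^2 .
\]
Its Green operator satisfies $A_+\chi=\chi$ and $A_+^n(\chi^2)(y)=\chi(y)\EE[\chi(y+\Gamma_n)]=O(n^2)$, where $\Gamma_n$ is a Gamma$(n)$ variable. So $A_+^ke^{tA_+}(\chi^2)(y)=O((1+t)^2e^t)$ for $k=1,2$.

By~\eqref{eq:qv}, the martingale $e^{-t}M_t^+\chi$ is bounded in $L^2$, so its limit is positive with positive probability. By~\eqref{eq:mean} and the Borel--Cantelli lemma, $M_n^+(\chi^2)\leq n^4e^n$ for all large integers $n$. Since $M_n^+\un\geq(M_n^+\chi)^2/M_n^+(\chi^2)$, the event
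\begin{equation}\label{eq:low}
\liminf_{t\to\infty}t^4e^{-t}M_t\un>0
\end{equation}
has positive probability. A root starting in $E_-$ has children in $E_+$ with positive probability, so the same holds from every point. By Lemma~\ref{lem:01}, \eqref{eq:low} holds almost surely.

Let $t\in[\theta_n,\theta_{n+1}]$ and let $S$ be the birth date of the $(n+1)$-th individual. Then $\mu_t(G)\leq M_S(G)/M_{S-}\un$, which is $O(1/S)$ by~\eqref{eq:up} and~\eqref{eq:low}. Since $S\to\infty$ as $t\to\infty$, this proves (ii).\qed

\end{document}
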